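\documentclass[11pt]{amsart}

\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lk}{Lk}

\begin{document}
\title{Homology of flag complexes by counting faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chong and Nevo proved that every flag complex shares its $f$-vector with a balanced complex whose top-dimensional Betti number is at least as large. We give a short proof, over any field, whose only input beyond basic homology is the Frankl--F\"uredi--Kalai theorem. It uses neither algebraic shifting nor canonical representations, and it reproves Frohmader's theorem along the way. The main step needs no hypothesis on the dimension. A variant of it proves the conjecture of Chong and Nevo that bounds all face numbers of a flag complex from below in terms of any one Betti number.
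\end{abstract}

\maketitle

\section{Introduction and Overview}\label{sec:Intro}
A simplicial complex is \textit{flag} if its faces are the cliques of a graph. Questions about face numbers of flag complexes are therefore questions about counting cliques, and they go back to Tur\'an~\cite{Turan} and Zykov~\cite{Zykov}. In the theorems of Tur\'an and Zykov, the extremal graphs without a clique on $d+1$ vertices turn out to be $d$-colorable.

Frohmader~\cite{Frohmader}, settling a conjecture of Eckhoff and Kalai, extended this phenomenon to entire $f$-vectors: each flag complex has the $f$-vector of a balanced complex. Here the \textit{$f$-vector} of $\Delta$ lists the numbers $f_i(\Delta)$ of $i$-dimensional faces. A complex is \textit{$d$-colorable} if its graph is, and it is \textit{balanced} if it is $d$-colorable and has dimension $d-1$. Fix a field $\Bbbk$, and write $\beta_i(\Delta):=\dim_\Bbbk\widetilde H_i(\Delta;\Bbbk)$. Chong and Nevo showed that the passage to a balanced complex can be made without losing top-dimensional homology.

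\begin{theorem}[{Chong--Nevo~\cite[Thm.~1.1]{CN}}]\label{thm:Main}
For every flag complex $\Delta$ of dimension $d-1$, there is a balanced complex $\Gamma$ with $f(\Gamma)=f(\Delta)$ and $\beta_{d-1}(\Gamma)\geq\beta_{d-1}(\Delta)$.
\end{theorem}

The proof in \cite{CN} takes Frohmader's theorem as given, builds an intermediate balanced complex by induction, and computes its homology. It then invokes an extremal theorem for the Betti numbers of all balanced complexes \cite[Thm.~3.5]{CN}. That theorem rests on Murai's work on colored algebraic shifting~\cite{Murai}, a formula of Babson and Novik~\cite{BN}, the Frankl--F\"uredi--Kalai theorem~\cite{FFK}, and a comparison of canonical representations of integers.

We give a proof that quotes only the Frankl--F\"uredi--Kalai theorem. The idea is to run the induction on a different statement. For $a\geq1$, let $\sigma_d(a)$ be the least \emph{total} number of faces, the empty face included, in a $d$-colorable complex with $a$ faces of dimension $d-1$. Set $\sigma_d(0):=0$.

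\begin{theorem}\label{thm:Key}
Let $d\geq1$. Every flag complex $\Delta$, of any dimension, satisfies
\[f_{d-1}(\Delta)\geq\sigma_d(\beta_{d-1}(\Delta)).\]
\end{theorem}

The inductive step for this inequality is a face count, and no homology of an intermediate complex enters. Theorem~\ref{thm:Main} follows because $\sigma_d(a)$ facets, taken in reverse-lexicographic order, contain $a$ explicit independent octahedral spheres.

Since the dimension of $\Delta$ plays no role in Theorem~\ref{thm:Key}, the method gives more. Let $\binom nk_{\!r}$ be the number of $k$-cliques in the \textit{Tur\'an graph} $T_r(n)$, the complete $r$-partite graph on $n$ vertices with parts as equal as possible; this number is $0$ for $k<0$. Each integer $a\geq1$ has a unique \textit{$(d,d)$-canonical representation}
\begin{equation}\label{eqn:Canonical}
a=\sum_{t=0}^{s}\binom{a_{d-t}}{d-t}_{\!d-t},
\end{equation}
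in which $a_r-\lfloor a_r/r\rfloor>a_{r-1}$ for $d-s<r\leq d$, and $a_{d-s}\geq d-s>0$; see \cite[Lem.~3.6]{Frohmader}. We prove \cite[Conj.~6.2]{CN}:

\begin{theorem}\label{thm:Conj}
Let $d\geq 1$, and let $\Delta$ be a flag complex of any dimension. If $\beta_{d-1}(\Delta)=a>0$ has the representation \eqref{eqn:Canonical}, then for all $j\geq0$,
\[f_{j-1}(\Delta)\geq\sum_{t=0}^{s}\binom{a_{d-t}+d-t}{j-t}_{\!d-t}.\]
\end{theorem}

The case $a=1$ is due to Meshulam~\cite{Meshulam}, and the case $\dim\Delta=d-1$ to Chong and Nevo~\cite[Thm.~1.3]{CN}. The cases $j=1$ and $j=2$ amount to maximizing a Betti number given the number of vertices or of edges. These problems were solved by Kozlov~\cite{Kozlov} and by Beers and Botnan~\cite{BB}, respectively.

Several of our devices come from earlier work. Deleting the non-neighbors of an extremal vertex, and reassembling the links as cones over nested colored complexes, is Frohmader's method. Our proof of his theorem is a condensed form of his own. The accompanying estimate for Betti numbers appears in \cite{Adamaszek} and \cite[Sec.~4]{CN}. The correspondence between faces and facets in Lemma~\ref{lem:Spheres} is used in the proof of \cite[Thm.~3.5]{CN}; cf.~\cite{BFS}. Our contribution is the induction on Theorem~\ref{thm:Key} through Lemma~\ref{lem:Sigma}, together with the choice of vertex in Section~\ref{sec:LowerBounds}.

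\textbf{Outline:}
Section~\ref{sec:Prelim} fixes notation and states the Frankl--F\"uredi--Kalai theorem. Section~\ref{sec:Revlex} proves two lemmas about $\sigma_d$. Section~\ref{sec:Flag} proves Frohmader's theorem and Theorems~\ref{thm:Key} and~\ref{thm:Main}. Theorem~\ref{thm:Conj}, which is not needed for these, is proved in Section~\ref{sec:LowerBounds}. Section~\ref{sec:Remarks} contains a remark and a problem.

\section{Preliminaries}\label{sec:Prelim}
Throughout, $d\geq1$ and $[d]:=\{1,\dots,d\}$. A \textit{$k$-set} is a set with $k$ elements.

\subsection{Simplicial complexes}
A \textit{complex} is a finite family of finite sets, its \textit{faces}, that is closed under taking subsets. We allow the void complex, which has no faces. Write $c_k(\Delta):=f_{k-1}(\Delta)$ for the number of $k$-sets in $\Delta$, and $|\Delta|$ for the total number of faces. If $\Delta$ is flag, then the link $\Lk(v)$ of a vertex $v$ is the subcomplex induced on the neighbors of $v$. Induced subcomplexes of flag complexes are flag.

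The \textit{cone} over $\Gamma$ with a new vertex $u$ is $u*\Gamma:=\Gamma\cup\{G\cup\{u\}:G\in\Gamma\}$. Suppose that finitely many complexes $\Gamma_i$ have a $(d-1)$-colorable union, and that the $u_i$ are distinct new vertices. Giving all $u_i$ one new color shows that $\Sigma:=\bigcup_i u_i*\Gamma_i$ is $d$-colorable, and
\begin{equation}\label{eqn:Cones}
c_j(\Sigma)=c_j\Big(\bigcup_i\Gamma_i\Big)+\sum_i c_{j-1}(\Gamma_i)\qquad\text{for all }j.
\end{equation}

\subsection{Colored sets and the revlex order}
A finite set of positive integers is \textit{$d$-colored} if its elements are distinct modulo $d$. We order finite sets of positive integers, \emph{of all sizes together}, by the value of $\sum_{v\in F}2^v$. This is the \textit{revlex} (reverse-lexicographic) order. In it, a set precedes its proper supersets.

For a complex $\Delta$ of dimension less than $d$, let $R_d(\Delta)$ be the family consisting, for each $k$, of the first $c_k(\Delta)$ $d$-colored $k$-sets.

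\begin{theorem}[{Frankl--F\"uredi--Kalai~\cite{FFK}; see also \cite{London}}]\label{thm:FFK}
If $\Sigma$ is a $d$-colorable complex, then $R_d(\Sigma)$ is a complex.
\end{theorem}

Let $K_d(a)$ be the complex generated by the first $a$ $d$-colored $d$-sets, so that $K_d(0)$ is void and $K_d(a)\subseteq K_d(a+1)$. By Theorem~\ref{thm:FFK},
\begin{equation}\label{eqn:Minimal}
K_d(a)\subseteq R_d(\Sigma)\qquad\text{whenever $\Sigma$ is $d$-colorable and }c_d(\Sigma)\geq a.
\end{equation}
Hence $\sigma_d(a)=|K_d(a)|$. In particular, $\sigma_d$ is increasing.

\section{Homology of revlex balanced complexes}\label{sec:Revlex}

\begin{lemma}\label{lem:Sigma}
For $d\geq2$ and integers $b_1,\dots,b_m\geq0$, where $m\geq 1$,
\[\sigma_d(b_1+\dots+b_m)\leq\max_i\sigma_{d-1}(b_i)+\sum_i\sigma_{d-1}(b_i).\]
\end{lemma}

\begin{proof}
The complexes $K_{d-1}(b_i)$ are nested. So by \eqref{eqn:Cones}, the $d$-colorable complex $\bigcup_i u_i*K_{d-1}(b_i)$ has $b_1+\dots+b_m$ faces of size $d$, and its total number of faces is the right-hand side.
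\end{proof}

\begin{lemma}\label{lem:Spheres}
The complex $K_d(\sigma_d(a))$ supports $a$ linearly independent $(d-1)$-cycles.
\end{lemma}

\begin{proof}
Assume $a\geq1$. Complete each $d$-colored set $G$ to a $d$-colored $d$-set $\overline G$ by adding those $i\in[d]$ whose residues are missing from $G$. A $d$-colored $d$-set is determined by its elements greater than $d$. Hence two such sets compare in the same way as their parts outside $[d]$. This has two consequences.

First, $K_d(a)$ is an initial segment of the list of all $d$-colored sets. Indeed, let $F$ be its last facet. Every face is at most $F$. Conversely, if $G\leq F$ is $d$-colored, then $\overline G\setminus[d]=G\setminus[d]\leq F\setminus[d]$. Thus $\overline G\leq F$, and so $G\in K_d(a)$.

Second, the map $G\mapsto G^+:=\overline{\{v+d:v\in G\}}$ is an order-preserving bijection from all $d$-colored sets to the $d$-colored $d$-sets. It therefore sends the $\sigma_d(a)$ faces of $K_d(a)$ to the facets of $K_d(\sigma_d(a))$.

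Now let $H=\{h_1,\dots,h_d\}$ be one of the $a$ facets of $K_d(a)$, with $h_i\equiv i\pmod d$. The sets $G^+$ with $G\subseteq H$ are obtained by choosing one element from each pair $\{i,h_i+d\}$. They are thus the facets of an octahedral $(d-1)$-sphere in $K_d(\sigma_d(a))$. Its fundamental cycle has coefficient $\pm1$ on $H^+$, and coefficient $0$ on $(H')^+$ for every other facet $H'$ of $K_d(a)$. So these $a$ cycles are independent.
\end{proof}

\section{Homology of flag complexes}\label{sec:Flag}
Let $v_0$ be a vertex of a flag complex $\Delta$, and let $v_1,\dots,v_m$ be the other vertices not adjacent to $v_0$. For $0\leq i\leq m$, let $\Delta_i$ be obtained from $\Delta$ by deleting $v_{i+1},\dots,v_m$, and let $L_i$ be the link of $v_i$ in $\Delta_i$. Then $L_0=\Lk(v_0)$. Each $L_i$ is an induced subcomplex of $\Lk(v_i)$, so it is flag and $\dim L_i<\dim\Delta$.

\begin{lemma}\label{lem:Decomp}
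For all $j\geq0$,
\begin{align}
c_j(\Delta)&=c_j(L_0)+\sum_{i=0}^m c_{j-1}(L_i),\label{eqn:Faces}\\
\beta_j(\Delta)&\leq\sum_{i=1}^m\beta_{j-1}(L_i).\label{eqn:Betti}
\end{align}
\end{lemma}

\begin{proof}
Since $\Delta$ is flag, $\Delta_0=v_0*L_0$. For $i\geq1$, we have $\Delta_i\setminus\Delta_{i-1}=\{G\cup\{v_i\}:G\in L_i\}$. As $\Delta_m=\Delta$, this gives \eqref{eqn:Faces}. It also gives $H_j(\Delta_i,\Delta_{i-1})\cong\widetilde H_{j-1}(L_i)$, so $\beta_j(\Delta_i)\leq\beta_j(\Delta_{i-1})+\beta_{j-1}(L_i)$ by the exact sequence of the pair. The cone $\Delta_0$ is acyclic, and \eqref{eqn:Betti} follows.
\end{proof}

\begin{theorem}[Frohmader~\cite{Frohmader}]\label{thm:Frohmader}
If $\Delta$ is a flag complex of dimension less than $d$, then $R_d(\Delta)$ is a complex.
\end{theorem}

\begin{proof}
We use induction on $d$. The claim is clear if $d=1$ or if $\Delta$ has no vertices. Otherwise, fix $0\leq k<d$ and choose $v_0$ to maximize $c_k(\Lk(v_0))$. By induction, each $R_i:=R_{d-1}(L_i)$ is a complex. Since $c_k(L_i)\leq c_k(L_0)$, every $k$-set of $R_i$ lies in $R_0$. So by \eqref{eqn:Cones} and \eqref{eqn:Faces}, the $d$-colorable complex
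\[\Sigma:=\bigcup_{i=0}^m u_i*(R_i\cap R_0)\]
satisfies $c_j(\Sigma)\leq c_j(\Delta)$ for all $j$, with equality for $j=k+1$. By Theorem~\ref{thm:FFK}, $R_d(\Sigma)$ is then a complex that lies in $R_d(\Delta)$ and contains all of its $(k+1)$-sets. Letting $k$ vary shows that $R_d(\Delta)$ is closed under taking subsets.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:Key}.}]
We use induction on $d$, and may assume that $a:=\beta_{d-1}(\Delta)>0$. If $d=1$, then $\Delta$ has at least $a+1=\sigma_1(a)$ vertices. For $d\geq2$, choose $v_0$ to maximize $c_{d-1}(\Lk(v_0))$, and put $b_i:=\beta_{d-2}(L_i)$ for $1\leq i\leq m$. By induction and the choice of $v_0$,
\[\sigma_{d-1}(b_i)\leq c_{d-1}(L_i)\leq c_{d-1}(L_0).\]
Applying \eqref{eqn:Betti}, Lemma~\ref{lem:Sigma} and \eqref{eqn:Faces} in turn, we obtain
\[\sigma_d(a)\leq\sigma_d(b_1+\dots+b_m)\leq c_{d-1}(L_0)+\sum_{i=1}^m c_{d-1}(L_i)\leq c_d(\Delta).\qedhere\]
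\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:Main}.}]
Take $\Gamma:=R_d(\Delta)$. This is a complex by Theorem~\ref{thm:Frohmader}. It has the $f$-vector of $\Delta$, and coloring by residues modulo $d$ shows that it is balanced. Let $a:=\beta_{d-1}(\Delta)$. By Theorem~\ref{thm:Key}, $\Gamma$ contains $K_d(\sigma_d(a))$, so it supports $a$ independent $(d-1)$-cycles by Lemma~\ref{lem:Spheres}. As $\dim\Gamma=d-1$, there are no nonzero boundaries in this degree. Hence $\beta_{d-1}(\Gamma)\geq a$.
\end{proof}

\section{Lower bounds on face numbers}\label{sec:LowerBounds}
Write $M_d(a):=K_d(\sigma_d(a))$. To bound all face numbers at once, we choose $v_0$ by homology rather than by a face count.

\begin{theorem}\label{thm:AllFaces}
If $\Delta$ is a flag complex of any dimension and $a=\beta_{d-1}(\Delta)$, then $c_j(\Delta)\geq c_j(M_d(a))$ for all $j$.
\end{theorem}

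\begin{proof}
We use induction on $d$, and may assume that $a>0$. The case $d=1$ holds because $M_1(a)$ consists of $a+1$ points. Let $d\geq2$. Among all pairs consisting of a vertex $v_0$ and an induced subcomplex $L$ of $\Lk(v_0)$, choose one that maximizes $b_0:=\beta_{d-2}(L)$. Define $L_0,\dots,L_m$ as in Section~\ref{sec:Flag}. Then $b_i:=\beta_{d-2}(L_i)\leq b_0$ for $1\leq i\leq m$, so $M_{d-1}(b_i)\subseteq M_{d-1}(b_0)$.

The induction hypothesis, applied to $L\subseteq L_0$ and to $L_1,\dots,L_m$, gives $c_j(M_{d-1}(b_i))\leq c_j(L_i)$ for all $j$ and all $0\leq i\leq m$. By \eqref{eqn:Cones} and \eqref{eqn:Faces}, the $d$-colorable complex $\Sigma:=\bigcup_{i=0}^m u_i*M_{d-1}(b_i)$ therefore satisfies $c_j(\Sigma)\leq c_j(\Delta)$ for all $j$. On the other hand, Lemma~\ref{lem:Sigma} and \eqref{eqn:Betti} give
\[c_d(\Sigma)=\sum_{i=0}^m\sigma_{d-1}(b_i)\geq\sigma_d(b_1+\dots+b_m)\geq\sigma_d(a).\]
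Thus $c_j(M_d(a))\leq c_j(\Sigma)$ for all $j$, by \eqref{eqn:Minimal}.
\end{proof}

It remains to count the faces of $M_d(a)$. The following formula is standard, and we include its proof.

\begin{lemma}\label{lem:Count}
If $a$ has the representation \eqref{eqn:Canonical}, then the vertices of $K_d(a)$ lie in $[a_d+1]$, and
\[c_j(K_d(a))=\sum_{t=0}^s\binom{a_{d-t}}{j-t}_{\!d-t}\qquad\text{for all }j.\]
\end{lemma}

\begin{proof}
We use induction on $s$. Put $n:=a_d\geq d$. The first $\binom nd_{\!d}$ $d$-colored $d$-sets are those contained in $[n]$, and they generate the clique complex $T$ of $T_d(n)$. This settles the case $s=0$.

Let $s\geq1$ and $a':=a-\binom nd_{\!d}$. The $d$-colored $d$-sets that come next are those with largest element $n+1$. Their other elements come from the $n-\lfloor n/d\rfloor\geq a_{d-1}+1$ members of $[n]$ not congruent to $n+1$. Relabel these members as $1,2,\dots$ in increasing order. This preserves the revlex order and turns congruence modulo $d$ into congruence modulo $d-1$. By induction, there are enough labels to carry $K_{d-1}(a')$. So $K_d(a)$ is the union of $T$ and a cone with apex $n+1$ over a copy of $K_{d-1}(a')$ inside $T$. Hence $c_j(K_d(a))=\binom nj_{\!d}+c_{j-1}(K_{d-1}(a'))$, and the formula follows.
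\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:Conj}.}]
If the parts of $T_r(n)$ have sizes $n_1,\dots,n_r$, then $\sum_k\binom nk_{\!r}=\prod_i(n_i+1)=\binom{n+r}r_{\!r}$. Summing Lemma~\ref{lem:Count} over $j$ therefore gives
\[\sigma_d(a)=\sum_{t=0}^s\binom{a_{d-t}+d-t}{d-t}_{\!d-t}.\]
This representation is canonical, because $a_r+r-\lfloor(a_r+r)/r\rfloor>a_{r-1}+r-1$ for $d-s<r\leq d$. Applying Lemma~\ref{lem:Count} to it shows that $c_j(M_d(a))$ is the bound in Theorem~\ref{thm:Conj}. Now use Theorem~\ref{thm:AllFaces}.
\end{proof}

As Chong and Nevo observed, Theorem~\ref{thm:Conj} also implies \cite[Conj.~6.3]{CN}, which compares $\Delta$ with the clique complexes of Tur\'an graphs.

\section{Concluding Remarks}\label{sec:Remarks}
The extremal theorem for balanced complexes that we bypassed also follows from the same argument.

\begin{remark}
Let $\Delta$ be any complex, not necessarily flag, whose graph has no clique on $d+1$ vertices. Define $\Delta_i$ and $L_i$ as in Section~\ref{sec:Flag}. The graphs of the $L_i$ have no clique on $d$ vertices. Every $d$-set in $\Delta_0$ contains $v_0$, so $\Delta_0$ has no nonzero $(d-1)$-cycle. Hence \eqref{eqn:Faces} still holds for $j=d$, and \eqref{eqn:Betti} still holds for $j=d-1$. The proof of Theorem~\ref{thm:Key} uses no other cases, so it applies to $\Delta$. Together with Lemma~\ref{lem:Spheres}, this shows that $K_d(N)$ maximizes $\beta_{d-1}$ among balanced $(d-1)$-dimensional complexes with $N$ top-dimensional faces; cf.~\cite[Thm.~3.5]{CN}.
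\end{remark}

Theorem~\ref{thm:Conj} concerns every homological degree, while Theorem~\ref{thm:Main} concerns only the top one. This suggests the following question.

\begin{problem}
If $\Delta$ is a flag complex of dimension $d-1$, is $\beta_i(R_d(\Delta))\geq\beta_i(\Delta)$ for every $i$?
\end{problem}

\end{document}
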